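\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}
\title{Transcendental numbers and the mass patterns of four-loop bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sixth roots of unity of the three-loop spectacle diagram
suffice, to all orders in $\eps$, for every single-scale four-loop vacuum
diagram that cannot be shrunk to one of seven listed diagrams. For QED-type
diagrams alternating Euler sums are enough. The only obstructions to multiple
polylogarithms are the massive five-line water melon and four nonplanar
diagrams, in which we identify elliptic curves.
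\end{abstract}

Vacuum diagrams with a single mass are the end point of many perturbative
calculations. Heavy-mass expansions, the matching of effective theories and
the extraction of counterterms all lead to them, and integration by
parts~\cite{ibp} leaves finitely many to be evaluated in dimensional
regularization. It matters in practice which transcendental numbers they
contain, because most analytical results are obtained by fitting precise
numerical values to a basis of constants. The basis has to be guessed in
advance, and a fit says nothing about the next order in $\eps$.

At three loops Broadhurst found, with the help of such fits, that the finite
parts of the ten tetrahedra are polylogarithms at sixth roots of
unity~\cite{broad}. Groote, K\"orner and Pivovarov recovered the same constants
from the spectacle and water melon topologies~\cite{gkp}. They traced the sixth
root $\lambda=e^{i\pi/3}$ to a pole of the spectacle integrand and proposed
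their analysis as a step towards four loops. Kniehl, Pikelner and Veretin later
continued the three-loop fits through weight six~\cite{kpv}.

Much less is known at four loops. The fully massive master
integrals~\cite{laporta} and the 63 master integrals of the
$\rho$-parameter~\cite{rho} were computed largely by numerical methods. Best
understood are the QED-type diagrams, which have an even number of massive
lines at each vertex and govern quark decoupling~\cite{qed}. Lee and Terekhov
wrote their master integrals as multiple sums and fitted the expansions through
weight six to alternating Euler sums~\cite{lt}. We know of no proof that these
numbers suffice at all orders, and of no classification of the other mass
patterns.

In this note we supply both. Let $G$ be a bridgeless vacuum diagram with
$L\le4$ loops, line momenta $q_e$ and squared masses $\mu_e\in\{0,1\}$. We
consider the Euclidean integrals
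\begin{equation}\label{I}
I=\int\prod_{i=1}^L\frac{d^Dk_i}{\pi^{D/2}\Gamma(1+\eps)}\,
\frac{P(k)}{\prod_e(q_e^2+\mu_e)^{\nu_e}},\qquad D=D_0-2\eps,
\end{equation}
where $D_0$ is even, the $\nu_e$ are integers and $P$ is a polynomial in the
scalar products with rational coefficients. By sums of level $N$ we mean the
number $1$ and the convergent series
\begin{equation}
\sum_{n_1>\dots>n_j>0}\frac{z_1^{n_1}\cdots z_j^{n_j}}
{n_1^{s_1}\cdots n_j^{s_j}},\qquad z_i^N=1,\quad s_i\in\{1,2,\dots\}.
\end{equation}
We say that $G$ \emph{contains} $H$ if $H$ arises from $G$ by shrinking some
lines, possibly none, without changing the number of loops.

Three kinds of diagram play a special role. The first is the water melon $W$
with five massive lines. The second is the closed kite, a two-loop kite whose
two ends are joined by a pair of lines. In $K_1$, $K_2$ and $K_3$ this pair is
massive, and the massive lines of the kite are, respectively, the central line,
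the three lines at one inner vertex, and two outer lines without a common
vertex. The third is the nonplanar graph $K_{3,3}$. Its masses form a
$3\times3$ matrix $\mu_{ij}$, whose rows we list in square brackets. Our
results are the following.

\begin{itemize}
\item[(A)] If $G$ is of QED type, every Laurent coefficient of $I$ is a
rational combination of sums of level~2.
\item[(B)] If $G$ contains none of the seven diagrams
\[
W,\ K_1,\ K_2,\ K_3,\ [110,001,000],\ [011,100,100],\ [001,001,111],
\]
every coefficient is a $\Q(\sqrt{-3})$-linear combination of sums of level~6.
\item[(C)] If $G$ contains none of the five diagrams
\[
W,\ [110,010,001],\ [001,001,111],\ [100,010,111],\ [100,110,111],
\]
every coefficient is a period of a mixed Tate motive over a number field. By
the theorem of ref.~\cite{krs} it is then expressible through multiple
polylogarithms at algebraic points.
\item[(D)] For each of these five diagrams the complement of the singular
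locus of the Feynman parameter integrand is not mixed Tate over any number
field.
\end{itemize}
No exception has fewer than four loops or fewer than three massive lines. For
planar diagrams, (C) asks only that there be no cut through five massive lines.

The proof replaces the integrals by their maximal cuts, in the spirit of
Baikov's representation~\cite{baikov}. We use incidence varieties of the kind
introduced in ref.~\cite{bek}, the compactification of
refs.~\cite{bek,brown}, and the description of the $\eps$ expansion by
logarithmic motives~\cite{log}. What has to be added is control over the poles
in $\eps$ and over the primes of bad reduction, since these primes determine
the level.

We work with motives with rational coefficients~\cite{cd} over a ring $\cO$.
It is $\Z[1/2]$ in case (A), $\Z[\lambda,1/6]$ in case (B), and a sufficiently
large number field in case (C). A scheme is \emph{built from} other schemes if
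its motive with compact support lies in the thick subcategory generated by the
Tate twists of theirs. It is \emph{Tate} if it is built from
${\rm Spec}\,\cO$. Products of Tate schemes are Tate, and nilpotents are
irrelevant. We need three standard rules, all of which also hold over a base.
\begin{itemize}
\item[(i)] Of a scheme, a closed subscheme and its complement, each is built
from the other two.
\item[(ii)] For a bundle of affine spaces, projective spaces, Grassmannians,
smooth conics or frames, total space and base are built from each other. (Frames
reduce to $\mathbb G_m$-bundles. Modulo the total space, the Gysin triangle
makes the first Chern class invertible on the base, while it is nilpotent.)
\item[(iii)] For a vector $v$ of functions on $Y$, the scheme
$\{(y,\alpha):\alpha\cdot v(y)=1\}$ is an affine bundle over the complement of
$v=0$.
\end{itemize}

Give each loop momentum $2r$ components, $k=(x,y)$ with $k^2=x\cdot y$, and
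let $C_r(G)$ be the on-shell variety on which $q_e^2=\mu_e$ for all lines. We
shall prove the following criterion.
\begin{itemize}
\item[($*$)] Suppose that $C_r(H)$ is Tate for all $r\ge1$ and all $H$
contained in $G$, both with the given masses and with all masses zero. Then the
Laurent coefficients of $I$ are effective periods of mixed Tate motives over
$\cO$.
\end{itemize}
Here effective means that the motive has no negative weights, so that no
inverse powers of $\pi$ occur. We first verify the hypothesis. The classes of
diagrams in (A), (B) and (C) are closed under shrinking and include the massless
diagrams. It is therefore enough to show that $C_r(G)$ is Tate for each $G$ in
the class.

Everything planar is assembled from a single loop. Let momenta $p_1,\dots,p_j$
and functions $n,b_1,\dots,b_j$ be given on a base $B$. Then the variety
$\{k:k^2=n,\ k\cdot p_i=b_i\}$ is built from $B$ and
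\begin{equation}\label{loop}
\Lambda=\{k:k\cdot p_i=b_i\},\qquad
F=\{w\in\A^j:\Phi(w)=0\},
\end{equation}
where $\Phi(w)=n+2\sum w_ib_i+(\sum w_ip_i)^2$. To see this, use (iii) to trade
its complement for
\[
u_0(k^2-n)+2\sum u_i(k\cdot p_i-b_i)=1 .
\]
The part $u_0=0$ is an affine bundle over the complement of $\Lambda$. For
$u_0\ne0$ put $u_i=u_0w_i$ and $k'=k+\sum w_ip_i$, so that the equation becomes
$k'^2-\Phi(w)=1/u_0$. This part is the complement of $x'\cdot y'=\Phi(w)$. The
latter is an affine bundle where $x'\ne0$, and is $F\times\A^r$ where $x'=0$.
This proves the claim. Note that $F$ depends only on scalar products, while
$\Lambda$ is an affine bundle wherever the $p_i$ are linearly independent.

For a two-line loop with momenta $k,k-p$, squared masses $a,b$ and $p^2=s$, the
variety $F$ is the curve $sw^2-(s+a-b)w+a=0$. Explicitly,
\begin{equation}
F_{00}:\ sw(w-1)=0,\qquad F_{10}\cong F_{01}:\ (w-1)(sw-1)=0,\qquad
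F_{11}:\ sw(1-w)=1 .
\end{equation}
The curve $F_{11}$ is the one on which the spectacle integrals of
ref.~\cite{gkp} are performed. With $w=1/(1-z)$ one has $s=2-z-1/z$, and the
values $s=0,1,3,4$ correspond to the six sixth roots of unity $z$.

We call a scheme over the $s$-line \emph{admissible} if it is built from the
line, the points of a finite set $\Sigma$ and, where indicated, $F_{11}$. We
use the following choices:
\begin{equation}\label{sets}
\begin{array}{llll}
{\rm A_1}:&\Sigma=\{0,4\}\text{ with }F_{11},\qquad&
{\rm A_2}:&\Sigma=\{0,1\},\\
{\rm B_1}:&\Sigma=\{0,1,3,4\}\text{ with }F_{11},\qquad&
{\rm B_2}:&\Sigma=\{0,1,-1,2,\lambda,\bar\lambda\}.
\end{array}
\end{equation}
In case (C) we admit $F_{11}$ and as many points as we need. In every case the
differences of the points of $\Sigma$ are units of $\cO$. Where $F_{11}$ is
admitted, its fibres over $\Sigma$ are disjoint unions of $\cO$-points. Its
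fibre product with itself consists of the two copies $w'=w$ and $w'=1-w$, which
meet over $s=4$. Hence fibre products of admissible schemes are admissible.
Admissible schemes and their fibres over $\Sigma$ are Tate. The curve $F_{00}$
and the space of momenta $p$ are always admissible, and $F_{10}$ is admissible
if $1\in\Sigma$.

We proceed by induction on the number of lines. The one-loop tadpole is the
quadric $x\cdot y=\mu$, which is Tate. If $G$ has a cut vertex, $C_r(G)$ is a
product. If a line carries zero momentum, or two lines carry the same momentum,
one on-shell condition is redundant or impossible. In the remaining cases $G$
is either $K_{3,3}$ or the planar dual of a simple two-connected graph on three,
four or five vertices. There are thirteen such planar graphs.

Six of the thirteen, among them the spectacle, have a two-line loop in series
with a single line of momentum $p$. We apply Eq.~(\ref{loop}) to this loop. The
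base $B$ is the on-shell variety of the diagram with the loop shrunk to a point.
The variety $F$ is the product of $B$ with a fibre of $F_{ab}$ over $s=0$ or
$1$, and this fibre is Tate. (In case (A) every cut has an even number of
massive lines, so $s\equiv a+b$ modulo 2.) The variety $\Lambda$ is built from
$B$ and its part $p=0$. This part is empty unless the line is massless, in which
case it belongs to the diagram with that line deleted. The smaller diagrams have
at most three loops and are of QED type if $G$ is, so the induction applies.

Next comes the five-line water melon. Since $W$ is excluded, one line is
massless. Let it carry $p=p_1-p_2$, and group the other lines into two-line
loops with momenta $p_1$ and $p_2$. In case (A) we pair lines of equal mass and
use ${\rm A_1}$, and in case (B) we use ${\rm B_1}$. Apply Eq.~(\ref{loop}) to
both loops. Terms with some $p_i=0$ lie over $p_1^2=p_2^2=0$ and are Tate. The
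other terms are of the form
\[
\{p_1^2=s_1,\ p_2^2=s_2,\ p^2=0\}\quad\text{over}\quad Y_1\times Y_2,
\]
where $Y_i$ is the $s_i$-line or a curve $F_{ab}$ over it. Apply
Eq.~(\ref{loop}) once more, with $p_1$ as loop momentum and the null vector $p$
as external momentum. Now $\Lambda$ is an affine bundle for $p\ne0$ and requires
$s_1=s_2$ for $p=0$, while $F$ is given by $s_1+(s_1-s_2)w=0$. Everything is
thus built from $Y_1\times Y_2$ and its parts $s_1=s_2$ and $s_1=s_2=0$, all of
which are Tate.

The last six planar diagrams are organized around one momentum $p$, as the
spectacle is. Each has a first loop with momenta $k,k-p$ and masses $a,b$. To it
one adds further two-line loops with the same $p$, or three-line loops with
momenta $l,l-p,l-k$ and masses $c,d,h$:
\begin{center}
\begin{tabular}{lccc}
&further two-line loops&three-line loops&line carrying $p$\\\hline
four-line water melon&1&0&no\\
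ring of three loops&2&0&no\\
closed kite&1&1&no\\
wheel&0&2&no\\
tetrahedron&0&1&yes\\
prism&0&2&yes
\end{tabular}
\end{center}
A line carrying $p$ only selects the fibre over $s=0$ or $1$. We omit it and show
that the on-shell variety is admissible. Let $B$ be the variety of $(p,k)$ for
the first loop. By Eq.~(\ref{loop}) it is admissible if $F_{ab}$ is. We apply
Eq.~(\ref{loop}) to each further loop over $B$, and examine the resulting
$\Lambda$ and $F$.

The varieties $\Lambda$ change their type only where $p$ and $k$ are linearly
dependent. For $(a,b)=(1,0)$ or $(0,1)$ this happens at $s=1$, with $p=k$ or
$k=0$. For $(1,1)$ it happens at $s=0$ with $p=0$, and at $s=4$ with $p=2k$.
Each of these loci is a quadric $x\cdot y=1$. On them the linear equations of a
three-line loop are solvable when $d-h$, $c-h$, $c-d$ or $c+d-2h-2$ vanishes,
respectively. These integers are zero or units of $\cO$; in case (A) the last is
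$0$ or $-4$. For $(a,b)=(0,0)$ the dependent locus lies over $s=0$. It consists
of the origin and a bundle of punctured null cones over the $\PP^1$ of linear
relations. The equations are solvable over all of $\PP^1$, or over exactly one
of the points $p=0$, $k=0$, $p=k$. For a two-line loop only the locus $p=0$
matters. All these subsets of $B$ are admissible.

For a three-line loop, $F$ is the projective conic defined by the Gram matrix of
$p,k,l$, minus its intersection with the line at infinity. That intersection is
$F_{ab}$ together with one point over $s=0$. Four times the Gram determinant is
\begin{align}
\Delta={}&4sac+(s+a-b)(s+c-d)(a+c-h)\nonumber\\
&-s(a+c-h)^2-a(s+c-d)^2-c(s+a-b)^2 .
\end{align}
Up to the symmetries $(ab)\leftrightarrow(cd)$ and $(ac)\leftrightarrow(bd)$ its
values are
\begin{equation}\label{Delta}
\begin{array}{c|ccccccc}
abcd&0000&1000&1010&1001&1100&1110&1111\\\hline
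h=0&0&0&0&s-2&-s&-1&0\\
h=1&-s(s+1)&-s^2&-(s^2-s+1)&-(s-1)^2&-s^2&-(s-1)^2&s(3-s)
\end{array}
\end{equation}
Let $\kappa(u,v,w)=u^2+v^2+w^2-2uv-2vw-2wu$. Where $\Delta=0$, the Gram matrix
has rank two exactly when $\kappa$ is nonzero on one of the triples $(s,a,b)$,
$(s,c,d)$, $(h,a,c)$, $(h,b,d)$. The conic is then a pair of lines, split by
$\sqrt\kappa$. In lower rank it is a line or the whole plane.

If $\Delta$ vanishes identically there are two possibilities. For $1000$ one
triple has $\kappa=1$, and the conic is a split pair of lines for all $s$.
Otherwise $(a,b)=(c,d)$ and $h=0$, and the conic is a cone over its part at
infinity. Both are admissible. If $\Delta\not\equiv0$, suppose that its roots
lie in $\Sigma$. The conic is smooth away from them. At a root each $\kappa$ is
one of $0,1,-3,s^2,(s-1)^2$, because a pair of masses $(1,1)$ occurs only
together with the roots $0,1,3$, where $s(s-4)$ is $0$ or $-3$. In cases (B) and
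(C) these values are zero or squares of units. The conic is therefore
admissible.

It remains to choose $\Sigma$, which is no restriction in case (C). In case (A)
the sums $a+b$ and $c+d$ of all loops have the same parity, and $h\equiv a+c$.
For even parity $\Delta$ is $0$ or $-s^2$, and we use ${\rm A_1}$. For odd parity
it is $0$ or $-(s-1)^2$, and we use ${\rm A_2}$. At these roots all $\kappa$
vanish. In case (B) we use ${\rm B_2}$ if no two-line loop has masses $(1,1)$,
since the root $3$ needs $a=b=1$. Otherwise we use ${\rm B_1}$. This fails only
for the roots $-1$, $\lambda^{\pm1}$ and $2$, which by Eq.~(\ref{Delta}) need
$(a,b)\ne(1,1)$. The massive two-line loop is then a further one, and $G$ is
precisely $K_1$, $K_2$ or $K_3$. This settles the planar diagrams.

For the nonplanar diagram let $q_{ij}$ be the line momenta, with vanishing row
and column sums. On shell, the Gram matrix $N_t$ of
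$q_{11},q_{12},q_{21},q_{22}$ has a single free parameter:
\begin{equation}\label{gram}
2N_t=\begin{pmatrix}2\mu_{11}&a_1&b_1&t\\a_1&2\mu_{12}&u&b_2\\
b_1&u&2\mu_{21}&a_2\\t&b_2&a_2&2\mu_{22}\end{pmatrix},\qquad
\begin{array}{l}a_i=\mu_{i3}-\mu_{i1}-\mu_{i2},\\
b_j=\mu_{3j}-\mu_{1j}-\mu_{2j},\end{array}
\end{equation}
with $t+u=\mu_{33}+\mu_{11}+\mu_{12}+\mu_{21}+\mu_{22}
-\mu_{13}-\mu_{23}-\mu_{31}-\mu_{32}$. Fix the $x$-components of the loop
momenta, and let $S$ be the space of combinations of loop momenta whose
$x$-components vanish. As the $y$-components vary, the Gram matrix runs linearly
through all forms that vanish on $S$. By (ii), $C_r(G)$ is therefore built from
the varieties of pairs $(t,S)$ with $S$ isotropic for $N_t$.

Where the rank of $N_t$ is constant, we sort $S$ by its intersection with the
radical. By (ii) this leaves the isotropic subspaces of the nondegenerate part.
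In rank two they form a double cover, and in rank three a smooth conic. In rank
four the isotropic planes form a conic bundle over the double cover
$y^2=\det N_t$. The isotropic lines give a direct summand of the motive of
isotropic flags, which form a $\PP^1$-bundle over the planes. So it suffices that
the $t$-line split into Tate pieces of constant rank, and that the double covers
in ranks two and four be Tate.

Suppose first that one vertex is massless, say the third row. The momenta at the
$i$th row define a binary quadratic form $Q_i$. It takes the values $\mu_{ij}$ on
three vectors $v_j$ with $v_1+v_2+v_3=0$, and $Q_3=0$. In the basis of rows three
and one,
\[
N_t=\begin{pmatrix}0&\beta\\\beta^T&Q_1\end{pmatrix},\qquad
\beta+\beta^T=\delta:=Q_2-Q_1 ,
\]
and the antisymmetric part of $\beta$ is free. Thus $\det N_t=(\det\beta)^2$ and
the cover in rank four splits. This is all that is needed for (C). The quadratic
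$\det\beta$ has discriminant $\kappa(\delta(v_1),\delta(v_2),\delta(v_3))$, up to
a power of $4$. Up to order and overall sign the possibilities are
\[
\begin{array}{c|cccccc}
\delta(v_j)&(0,0,0)&(1,0,0)&(1,1,0)&(1,-1,0)&(1,1,1)&(1,1,-1)\\\hline
\kappa&0&1&0&4&-3&5
\end{array}
\]
The last column is $[110,001,000]$, which is excluded in (B). In the other
columns the roots lie in $\cO$, and they coincide or differ by a unit.

If $\delta=0$, then $N_t=0\oplus Q_1$ at the root, and $Q_1$ has
$\kappa\in\{0,1,-3\}$, so any cover splits. In case (A) only $\delta=0$ and
$\kappa=0$ occur. If $\delta\ne0$, then $\beta$ has rank one at a root, and its
kernel vector $v$ obeys $\delta(v)=0$. The form $N_t$ has rank three if
$Q_1(v)\ne0$, and is split of rank two otherwise. For $(1,1,1)$ one of $Q_1,Q_2$
vanishes, so $Q_1(v)=0$. In the remaining columns $v$ is some $v_j$, or
$v_1-v_2$ for $(1,-1,0)$, so $Q_1(v)\in\{0,1,2\}$. The rank is therefore constant
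over $\cO$, as required.

Now let every vertex touch a massive line. If the massive lines include a square
and the line disjoint from it, then $G$ contains $W$. Otherwise they form one of
three disconnected forests, one of three spanning trees, the hexagon, or a square
with two pendant lines. Eq.~(\ref{gram}) gives
\begin{equation}\label{quartics}
\begin{array}{l|l|c}
\mu&\det 2N_t&j\text{-invariant}\\\hline
{[011,101,110]}&t^3(t+4)&\\
{[110,011,001]}&(t+1)(t-3)(t-2)^2&\\
{[100,010,001]}&(t+1)(t-3)(t-2)^2&\\
{[011,100,100]}&t^2(t^2-4)&\\
{[110,010,001]}&(t-2)(t^3-6t^2+8t+4)&-2^{12}/11\\
{[100,010,111]}&(t^2+t-1)(t^2-3t+3)&-1/15\\
{[100,110,111]}&(t-2)(t^3-2t^2+4)&2^{15}/19\\
{[001,001,111]}&t(t+3)(t^2+3t+4)&47^3/63
\end{array}
\end{equation}
In the first four rows the double cover has genus zero, which completes case (C).
In case (B) the fourth and last rows are excluded. Shrinking the lines $12$ and
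$21$ turns the third and fifth rows into $K_1$, and the sixth and seventh into
$K_2$. Only the first two rows remain.

The first row is the hexagon, the only one of QED type. Here $N_t$ has rank one
at $t=0$ and rank three at $t=-4$. The substitution $t=z+1/z-2$ identifies the
cover with $\PP^1\setminus\{0,\pm1,\infty\}$, which is Tate over $\Z[1/2]$. In
the second row the rank is three at the simple roots. It is also three at $t=2$,
where the principal minor of $2N_t$ with indices $1,3,4$ equals $-2$. With
$t=1+z+1/z$ the cover is
$\PP^1\setminus\{0,\pm1,\lambda,\bar\lambda,\infty\}$, which is Tate over
$\Z[\lambda,1/6]$. The hypothesis of ($*$) is now verified in all cases.

We turn to the proof of ($*$), and first pass to Feynman parameters. For a
diagram $H$ let $A$ be the $L\times L$ matrix of the form $\sum\alpha_eq_e^2$,
and put
\[
U=\det A,\qquad T=\sum\mu_e\alpha_e,\qquad X_H=\{T=1,\ U\ne0\}.
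\]
Arrange the components of the loop momenta into vectors $x_j,y_j\in\A^L$,
$j=1,\dots,r$. By (iii) the hypersurface $T-\sum_jx_j^TAy_j=1$ is Tate. Over the
set of $(\alpha,x)$ with some $Ax_j\ne0$ it is an affine bundle. For vanishing
masses there is nothing else, so this set is Tate. With masses, the remainder is
an affine space times
\[
Z^r=\{(\alpha,x):T=1,\ Ax_1=\dots=Ax_r=0\},
\]
so $Z^r$ is Tate. Let $Z_i$ be the variety of pairs $(\alpha,S)$ with $T=1$ and
$S$ an $i$-dimensional subspace of $\ker A$. Sorting the $x_j$ by their span
writes $Z^r$ as a union of frame bundles over $Z_0,\dots,Z_r$. By induction all
$Z_i$ are Tate. In turn $Z_i$ is a union of Grassmann bundles over the loci where
$A$ has corank $i,i+1,\dots,L$. By descending induction these loci are Tate, and
corank zero gives $X_H$.

Numerators in Eq.~(\ref{I}) can be traded for shifts of the dimension and the
indices~\cite{tarasov}. By ref.~\cite{finite}, $I$ is then a $\Q(\eps)$-linear
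combination of terms
\begin{equation}
\frac{\Gamma(1+L\eps)}{\Gamma(1+\eps)^L}\int_\sigma f^\eps\eta,\qquad
f=\frac{U}{T^L},
\end{equation}
whose integrals converge at $\eps=0$. Here $\sigma\subset\PP^d$ is the simplex of
Feynman parameters of $G$ or of a diagram contained in it, and $\eta$ is a
rational form over $\Q$ with poles only on $UT=0$. The prefactor expands in zeta
values, so it suffices to treat $\int_\sigma\eta\ln^nf$.

Let $X\subset\PP^d$ be the complement of $UT=0$, and let $\partial X$ be its
intersection with the coordinate hyperplanes. Let $\cK$ be the Kummer motive of
the unit $f$ on $X$. It is an extension of $\Q(-1)$ by $\Q(0)$ with periods $1$
and $\ln f$. Consider
\[
M=H^d(X,\partial X;\cK^{\otimes m}).
\]
The underlying complex is an iterated extension of Tate twists of the cohomology
of the faces of $X$. The nonempty faces are the smooth schemes $X_H$, and their
cohomology is dual to that with compact support. Hence $M$ is a mixed Tate motive
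over $\cO$~\cite{dg,scholbach}. However, $\sigma$ need not define a cycle for
$M$, because its boundary may meet $UT=0$.

To deal with this, blow up all coordinate subspaces and remove the strict
transforms of $U=0$ and $T=0$. Call the result $Y$ and its boundary divisor
$\partial Y$. Since $U$ and $T$ have positive coefficients, $\sigma$ has compact
closure in $Y$~\cite{bek,brown}. Convergence means that $\eta$ is regular on $Y$.
Along the divisor of a proper subgraph $\gamma$, the order of $f$ is the loop
number of $\gamma$, diminished by $L$ if $\gamma$ includes all massive lines. As
there are no bridges, this order is nonzero exactly for the divisors lying over
$UT=0$. We call these divisors twisted. Removing them leaves the preimage of $X$,
so restriction defines a map
\[
\phi:\ M'=H^d(Y,\partial Y;\cK^{\otimes m})\longrightarrow M .
\]
In $M'$ the coefficients are extended by zero across $\partial Y$. This group has
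no negative weights, and $\sigma$ defines a rational functional on it. The regular
form $\eta\ln^mf$ defines a class in $M'$ through the logarithmic de Rham
complex~\cite{ev}. Its image in $M$ is an algebraic de Rham class over $\Q$.

Let $\nu:\cK^{\otimes m}(1)\to\cK^{\otimes m}$ be the nilpotent map that acts on
periods as $\partial/\partial\ln f$. We claim that $\nu^{d+1}$ kills $\ker\phi$,
whatever the value of $m$. The cone of the restriction map is supported on the
twisted divisors. Its stalks are the cohomology groups, in degrees $0$ to $d$, of
small neighbourhoods with those divisors removed. A full rotation around a
twisted divisor acts on these groups by the monodromy $e^{c\nu}$ with $c\ne0$. It
also acts trivially, since it is isotopic to the identity. So $\nu$ vanishes on
each of the $d+1$ cohomology sheaves of the cone, and the claim follows from the
hypercohomology spectral sequence.

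Take $m=n+d+1$, and let $E\subset M'$ be the image of $\nu^{d+1}$. All these
groups and maps come from motives over $\Q$ and respect the de Rham and Hodge
structures~\cite{real}. By the claim, $E$ is a subquotient of $M(d+1)$. The Hodge
realization of mixed Tate motives is fully faithful, with image closed under
subobjects (Proposition~2.14 of ref.~\cite{dg}). Thus $E$ is a mixed Tate motive
over $\cO$, and it is effective because it lies in $M'$. Finally,
$\nu^{d+1}(\eta\ln^mf)$ is a de Rham class of $E$ whose period over $\sigma$ is
$(m!/n!)\int_\sigma\eta\ln^nf$. This proves ($*$).

We still have to name the periods. Over $\Z[1/2]$, Deligne's
theorem~\cite{deligne} states that the effective periods are spanned by the sums
of level 2 and their multiples by $2\pi i$. Our coefficients are real, which gives
(A). Over a number field, Corollary~B of ref.~\cite{krs} states that every framed
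mixed Tate motive is a combination of motivic multiple polylogarithms, which gives
(C). For (B) we need that sums of level 6 span the effective periods over
$\Z[\lambda,1/6]$. This is equivalent to the faithfulness of the action of the
motivic Lie algebra $\mathfrak u$ on the path spaces of the line punctured at $0$
and the sixth roots of unity~\cite{deligne,hirose}. These references treat other
levels, so we give the argument, adapting Deligne's reduction modulo~3.

The algebra $\mathfrak u$ is free on an element $\tau$ of degree one, dual to
$\ln2$, and on one element $\xi_n$ in each degree $n\ge1$, where $\xi_1$
annihilates $\ln2$~\cite{dg}. We normalize $\xi_n$ so that the motivic
$\Li_n(-\lambda)$ takes the value $1$ on it. The distribution and inversion
relations (Theorem~6.8 of ref.~\cite{dg}) then give the values
\begin{equation}\label{mod3}
\Li_n(\lambda)=(-2)^{1-n}-1,\qquad
\Li_n(1)=\frac{3^{n-1}(1-(-1)^n)}{1-3^{n-1}},
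\end{equation}
with $\Li_1(1)=0$. Both are divisible by 3. Consider the paths from $\lambda$ to
$-\lambda$ in $\A^1\setminus\{0,1\}$, written as series $g$ in the letters
$e_0,e_1$. The generator $\xi_n$ acts by
\[
g\mapsto c_n(-\lambda)\,g-g\,c_n(\lambda)+\partial_ng,\qquad
\partial_ne_0=0,\quad\partial_ne_1=[e_1,c_n(1)],
\]
where $\partial_n$ is a derivation and
$c_n(z)=\pm\Li_n(z)\,\ad(e_0)^{n-1}e_1$ up to terms of higher degree in $e_1$. By
Eq.~(\ref{mod3}), the term of degree $j$ in $e_1$ of
$\xi_{n_1}\cdots\xi_{n_j}(1)$, which is its lowest term, equals
$\pm\prod_i\ad(e_0)^{n_i-1}e_1$ modulo 3. These products are linearly independent
modulo 3. Hence the series $\xi_{n_1}\cdots\xi_{n_j}(1)$ are linearly independent.

The ideal $\mathfrak k$ generated by $\tau$ acts trivially on motives unramified
at 2. In particular it acts trivially on the fundamental group of
$V=\A^1\setminus\{0,1,-\lambda\}$ based at $0$. Its action on the paths from $0$ to
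$\lambda$ is therefore multiplication by a $\mathfrak u$-equivariant Lie map
$\chi:\mathfrak k\to{\rm Lie}\,\pi_1(V,\lambda)$. When the puncture $-\lambda$ is
filled in, these paths become unramified at 2. So $\chi$ takes values in the ideal
$R$ generated by the letter $e_{-\lambda}$, and $\chi(\tau)=\pm e_{-\lambda}$
because $\lambda-(-\lambda)=2\lambda$. Conjugation of $e_{-\lambda}$ by paths
identifies $R/[R,R]$, up to a Tate twist, with the path space of the previous
paragraph. The free generators $\ad(\xi_{n_1})\cdots\ad(\xi_{n_j})\tau$ of
$\mathfrak k$ thus have independent images in $R/[R,R]$. Since $R$ is a free graded
Lie algebra, $\chi$ is injective. An element of $\mathfrak u$ that acts trivially on
all path spaces lies in $\mathfrak k$ by the previous paragraph, and therefore
vanishes. This completes the proof of (B).

To prove (D) we count points over large finite fields $\mathbb F_q$. For a Tate
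variety the count would be a polynomial in $q$ over all extensions of almost every
residue field. For $W$, the count of $X_W$ differs by a polynomial from that of the
surface $U=T=0$. This is a K3 surface with a known modular contribution of weight
three~\cite{ptv}, so $X_W$ is not Tate.

For the last four rows of Eq.~(\ref{quartics}) let $\psi$ be a nontrivial additive
character, and put $\Psi(N)=\sum\psi({\rm tr}\,AN)$, summed over all invertible
symmetric $4\times4$ matrices $A$. The indicator function of $\det A\ne0$ is
$\sum_{S\subset\ker A}(-1)^iq^{i(i-1)/2}$ with $i=\dim S$. For invertible $N$ this
gives
\[
\Psi(N)=q^6-q^4n_1+q^4n_2=q^4\,\theta(\det N).
\]
Here $\theta$ is the quadratic character, and $n_1=q^2+1+(1+\theta)q$ and
$n_2=(1+\theta)(q+1)$ count isotropic lines and planes. At the simple roots of the
quartic, $N_t$ has rank three and $\Psi$ is a polynomial in $q$. Summing over $t$
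restricts $A$ to the matrices of the diagram, so that
$\sum_{U\ne0}\psi(T)=q^{-1}\sum_t\Psi(N_t)$. By homogeneity the left side equals
$\#\{U\ne0\}-q\,\#X_G$. The same formula with vanishing masses shows that
$\#\{U\ne0\}$ is a polynomial. Over fields in which the quartic splits we obtain
\begin{equation}
\#X_G(\mathbb F_q)=\text{polynomial}-q^2\sum_t\theta(\det N_t).
\end{equation}
Up to sign and a constant, the sum is the Frobenius trace of the elliptic curve
$y^2=\det N_t$. Its eigenvalues have modulus $\sqrt q$, so it is not a polynomial in
$q$. This proves (D).

The computation shows why the observation of ref.~\cite{gkp} extends so far. Apart
from $W$, the only nontrivial curve met in any planar diagram is the curve $F_{11}$
of the spectacle. Outside $K_1$, $K_2$ and $K_3$ it is punctured only at
$s=0,1,3,4$ and infinity, and $1,3,4$ are the squared frame masses chosen in that
work. The computation also shows where the reduction to simpler topologies ends. The
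four elliptic curves belong to the nonplanar topology itself, since everything
obtained from those diagrams by shrinking a line is mixed Tate. At five loops the
massive six-line water melon, which is of QED type, already involves a modular form
of weight four~\cite{modular}, so (A) should not be expected to extend further.

Our statements have definite limits. They identify a spanning set of constants, but
do not compute the coefficients or show that each constant occurs in the expansion
of a spectacle. We do not claim that all seven exceptions in (B) are needed.
Statement (D) concerns motives; deducing from it that a particular coefficient is not
a polylogarithm would require a form of the period conjecture.

In summary, we have determined which single-scale four-loop vacuum diagrams have
mixed Tate geometry in all their sectors, and have proved that their expansions are
polylogarithmic to all orders in $\eps$ near any even dimension. Sixth roots of unity
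suffice unless one of seven explicit diagrams is contained, and alternating sums
suffice for all diagrams of QED type.

\end{document}
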